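\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{shuffle}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\def\sh{\shuffle}
\def\la{\lambda}
\def\ga{\gamma}
\def\om{\omega}
\def\zt{\zeta}
\def\Si{\Sigma}
\def\op{\diamond}
\def\kA{k\langle A\rangle}
\def\E{\mathcal E}
\def\M{\mathcal M}
\def\PP{\mathcal P}
\def\Sy{\mathcal S}
\def\g{\mathfrak g}
\def\T{{\mathsf T}}
\def\tr{\operatorname{tr}}
\def\ad{\operatorname{ad}}
\def\diag{\operatorname{diag}}
\def\artanh{\operatorname{artanh}}
\begin{document}
\title{Periodic words in quasi-shuffle algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hoffman and Ihara computed the effect of the map $\Psi_f$, attached to a
power series $f$, on the geometric series of a letter in a quasi-shuffle
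algebra. They also proved one identity for the geometric series of a
two-letter word. We extend these formulas to words of every length. We
then determine all algebraic relations among the resulting series, for
all invertible $f$ and every product on the letters. For the shuffle
product, and for the products governing multiple zeta values, their
$q$-analogues and multiple polylogarithms, the nontrivial relations form
two families. One contains the two-letter identity. The other contains
the shuffle identity behind the Zagier--Broadhurst formula. The proof
attaches a classical group to each periodic word, and the second family
arises because $SO_4$ is not simple.
\end{abstract}

\section{Introduction}
This article continues the study of generating functions in
quasi-shuffle algebras carried out by Hoffman and Ihara \cite{HI}. Given
a commutative, associative product $\op$ on the span $kA$ of an alphabet,
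they attach to each power series $f\in tk[[t]]$ a linear map $\Psi_f$ of
the quasi-shuffle algebra $(\kA,*)$. Their basic formula
\cite[Theorem 5.1]{HI} is
\begin{equation}\label{one}
\Psi_f\left(\frac1{1-\la z}\right)=\frac1{1-f_\op(\la z)},
\qquad z\in kA[[\la]] .
\end{equation}
It yields many identities for words of period one, and hence for
multiple zeta values with a repeated argument; see \cite{H2,L} for
further results of this kind. Our purpose is to treat words of arbitrary
period, and to find all the identities that they satisfy.

Two identities involving longer periods are well known. If
$\Si=\Psi_{t/(1-t)}$ is the map that relates multiple zeta values to
multiple zeta-star values, then
\begin{equation}\label{two}
\Si\left(\frac1{1-\la ab}\right)=
\frac1{1-\la ab}*\Si\left(\frac1{1-\la a\op b}\right).
\end{equation}
This is \cite[Theorem 5.2]{HI}, and goes back to Muneta \cite{Mu} and to
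\cite[Prop.~4]{IKOO}. For the shuffle product one has
\begin{equation}\label{four}
\frac1{1+4\la^2aabb}=\frac1{1-\la ab}\sh\frac1{1+\la ab},
\end{equation}
which underlies the Zagier--Broadhurst evaluation of
$\zt(3,1,\dots,3,1)$; see \cite{BBBL,MP}, and \cite{BB} for a
development.

Write $P_f(c,w)=\Psi_f\bigl(\frac1{1-cw}\bigr)$, where $w$ is a word and
$c$ is a monomial in $\la$. We shall see that Eq.~(\ref{one}) holds for
matrices. It follows that, for $w=a_1\cdots a_n$,
\begin{equation}\label{introtw}
P_g(c,w)=P_f(c,w)*P_h(c,a_1\op\cdots\op a_n)
\end{equation}
whenever $1+g(t)=(1+f(t))(1+h(t^n))$. It also follows that, if
$\log(1+f)$ is odd, then
\begin{equation}\label{introzb}
P_f(-4c^2,aabb)=P_{f^\flat}(c,ab)*P_{f^\flat}(-c,ab)
\end{equation}
for an explicit series $f^\flat$, with a companion formula for $abba$ and
$baab$. These contain Eqs.~(\ref{two}) and (\ref{four}) respectively.

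Our main result, Theorem \ref{main}, is that there is nothing else.
\emph{Apart from elementary identities such as rescaling, every
polynomial relation among the series $P_f(c,w)$ with $f'(0)\ne0$ follows
from these two families.} The coefficients of the relation may be
arbitrary series over the subalgebra generated by the letters. This holds
whenever $\op$ is graded or no $\op$-product of letters vanishes, and so
in every example of \cite{HI}. For instance, let $w$ be a primitive word
of length at least three in the alphabet of multiple zeta values. Then,
in contrast to Eq.~(\ref{two}), the series $\frac1{1-\la w}$ and
$\Si\bigl(\frac1{1-\la w}\bigr)$ are algebraically independent. For a
general product $\op$ there can be further relations, and Theorem
\ref{generic} determines these as well, with no hypothesis on $\op$.

Several of our tools are taken from elsewhere. Products of $2\times2$
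matrices were applied to zeta-star values by Yamamoto \cite{Y2} and by
Tasaka and Yamamoto \cite{TY}. The link between matrix coefficients and
algebraic groups in \S2 is a form of a classical principle \cite{Ho}. For
shuffle algebras, independence theorems for geometric series of letters
appear in \cite{DMN,DMNS}. To compute the groups of longer words we use
Gabber's torus argument, a theorem of Kostant, and Goursat's lemma, as is
done for differential Galois groups in \cite{K,KP}.

The plan is as follows. In \S2 we extend Eq.~(\ref{one}) to matrices and
describe the relations among their entries by an algebraic group. The two
families of identities are derived in \S3. In \S4 we show that the group
of a periodic word is $SL_n$, $Sp_n$ or $SO_n$, and in \S5 we deduce the
classification of relations. Applications to interpolated multiple zeta
values and harmonic sums are given in \S6.

\section{Matrices and linear maps}
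Let $k$ be a field of characteristic zero. Extending scalars is harmless
for our purposes, so we take $k$ algebraically closed and fix
$i=\sqrt{-1}$. Let $A$ be a countable set and $\op$ a commutative,
associative product on $kA$. The product $*$ on $\kA$ has unit $1$ and
satisfies
\[
aw*bv=a(w*bv)+b(aw*v)+(a\op b)(w*v).
\]
For $\op=0$ it is the shuffle product $\sh$. If $f=\sum_{j\ge1}c_jt^j$,
then $\Psi_f(1)=1$ and
\[
\Psi_f(a_1\cdots a_m)=\sum_{j_1+\dots+j_r=m}c_{j_1}\cdots c_{j_r}
(a_1\op\cdots\op a_{j_1})\cdots(a_{m-j_r+1}\op\cdots\op a_m).
\]
We use two facts from \cite{H1} and \cite[\S3]{HI}. First,
$\Psi_f\Psi_g=\Psi_{f\circ g}$. Second, $\exp=\Psi_{e^t-1}$ is an algebra
isomorphism from $(\kA,\sh)$ to $(\kA,*)$. We write $\PP$ for the set of
$f$ with $c_1\ne0$, and $\Si^r=\Psi_{t/(1-rt)}$.

For a vector space $V$, put $V\{\la\}=\bigcup_NV[[\la^{1/N}]]$. The
fraction field $K$ of $k\{\la\}$ is the field of Puiseux series, and is
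algebraically closed. Linear maps are applied to series coefficientwise,
and to matrices entrywise. Let $\Sy\subset\kA\{\la\}$ be the ring of
series whose coefficients lie in the unital subalgebra of $(\kA,*)$
generated by $kA$.

Let $\M_n$ be the set of $n\times n$ matrices over $kA\{\la\}$ with zero
constant term. For $Z\in\M_n$, the matrix powers $Z^m$ and $Z^{\op m}$
are formed with concatenation and with $\op$ respectively. We set
\[
\frac1{1-Z}=\sum_{m\ge0}Z^m,\qquad
f_\op(Z)=\sum_{m\ge1}c_mZ^{\op m},\qquad
\E(Z)=\exp\left(\frac1{1-Z}\right).
\]
For $z\in\M_1$ we have $z^{\sh m}=m!\,z^m$, and so
$\E(z)=\sum_m z^{*m}/m!\in\Sy$. Eq.~(\ref{one}) is the case $n=1$ of the
following result.

\begin{thm}\label{matrix}
Let $f\in tk[[t]]$, $\phi=\log(1+f)$ and $Z\in\M_n$. Then
\[
\Psi_f\left(\frac1{1-Z}\right)=\frac1{1-f_\op(Z)}=\E(\phi_\op(Z)).
\]
\end{thm}
\begin{proof}
The definition of $\Psi_f$ is multilinear in the letters, so
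\[
\Psi_f(Z^m)=\sum_{j_1+\dots+j_r=m}c_{j_1}\cdots c_{j_r}
Z^{\op j_1}\cdots Z^{\op j_r}.
\]
Summing over $m$ gives the first equality. The second follows from the
first, since $\Psi_f=\exp\Psi_\phi$.
\end{proof}

\begin{prop}\label{char}
For each finite sequence $\xi_1,\dots,\xi_N$ of linear forms on $kA$
there is a homomorphism $\chi:(\kA,*)\to k$ that restricts to
$\xi_1+\dots+\xi_N$ on $kA$ and satisfies
\begin{equation}\label{chi}
\chi(\E(L))=e^{\xi_1(L)}\cdots e^{\xi_N(L)}
\end{equation}
for all $n$ and all $L\in\M_n$. No nonzero element of $\kA$ is killed by
all these homomorphisms.
\end{prop}
\begin{proof}
The map $e^\xi(a_1\cdots a_m)=\xi(a_1)\cdots\xi(a_m)/m!$ is a
homomorphism for $\sh$, and so is deconcatenation. Hence
\[
\chi(\exp w)=\sum_{u_1\cdots u_N=w}e^{\xi_1}(u_1)\cdots e^{\xi_N}(u_N)
\]
defines a homomorphism for $*$, with the stated restriction to $kA$. It
sends $\exp(L^m)$ to the sum of the ordered products
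$\prod_j\xi_j(L)^{m_j}/m_j!$ over $m_1+\dots+m_N=m$. This gives
Eq.~(\ref{chi}).

Suppose a word $a_1\cdots a_N$ occurs in $x\in\kA$. Let $\xi_j$ be $s_j$
times the coordinate form of $a_j$. Then $\chi(\exp x)$ is a polynomial
in the $s_j$, and its coefficient of $s_1\cdots s_N$ is the coefficient
of $a_1\cdots a_N$ in $x$. So $\chi(\exp x)\ne0$ for suitable $s_j\in k$.
\end{proof}

From now on, inverses, determinants and Kronecker products of the
matrices $\E(L)$, and polynomials in their entries, are formed with $*$.
The next result is immediate from Proposition \ref{char}. For the shuffle
product, compare \cite{R} and \cite[\S3]{BB}.

\begin{cor}\label{rules}
For $L\in\M_n$, $L'\in\M_m$, $z\in\M_1$ and $U\in GL_n(k\{\la\})$,
\begin{gather*}
\E(ULU^{-1}+zI)=\E(z)*U\E(L)U^{-1},\qquad \det\E(L)=\E(\tr L),\\
\E(L\otimes I+I\otimes L')=\E(L)\otimes\E(L'),\qquad
\E(-L^\T)=(\E(L)^\T)^{-1}.
\end{gather*}
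\end{cor}

The matrices (\ref{chi}) form a subgroup $\Gamma$ of $GL_n(K)$. Let
$G(L)$ be its Zariski closure.

\begin{thm}\label{galois}
Let $L\in\M_n$.
\begin{enumerate}
\item[(i)] A polynomial over $k\{\la\}$ vanishes at $\E(L)$ if and only
if it vanishes on $G(L)$.
\item[(ii)] The Lie algebra of $G(L)$ contains $\xi(L)$ for every linear
form $\xi$.
\item[(iii)] Suppose $G(L)=G(K)$ for a connected semisimple group
$G\subset SL_n$ over $k$. Then evaluation at $\E(L)$ is an injection
$\Sy\otimes_kk[G]\to\kA\{\la\}$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (i) follows from Proposition \ref{char}. If a polynomial $p$
vanishes on $\Gamma$, then $p(e^{s\xi(L)})=0$ for all $s\in k$. The
coefficient of each power of $\la$ is a polynomial in $s$, so we may
differentiate at $s=0$. This gives (ii).

For (iii), suppose $\sum_js_j*p_j(\E(L))=0$, where $s_j\in\Sy$ and the
$p_j\in k[G]$ are linearly independent. Fix $\chi$ as in Proposition
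\ref{char}. Its restriction to $\Sy$ depends only on
$\xi_1+\dots+\xi_N$. Every element of $[\Gamma,\Gamma]$ comes from a
sequence with sum zero. Appending such sequences, we see that
$\sum_j\chi(s_j)p_j$ vanishes on a coset of $[\Gamma,\Gamma]$. This coset
is dense in $G(K)$, because $G(K)$ is its own commutator subgroup. Hence
$\chi(s_j)=0$ for every $\chi$, and so $s_j=0$.
\end{proof}

\begin{remark}
For distinct $z\in\M_1$, the maps $\xi\mapsto e^{\xi(z)}$ are distinct
characters, and so are linearly independent. Thus
$\E(z+z')=\E(z)*\E(z')$ and $\E(0)=1$ account for all relations over
$k\{\la\}$ in period one. We may therefore work over $\Sy$ and
concentrate on longer periods.
\end{remark}

\section{Identities for periodic words}
To allow linear combinations of letters, fix a totally ordered set $B$ of
nonzero, pairwise non-proportional elements of $kA$. From now on letters
are taken from $B$; the reader may suppose that $B=A$. A
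\emph{parameter} is a monomial $\ga\la^e$ with $\ga\in k^\times$ and $e$
a positive rational. The symbols $c$ and $\theta$ denote parameters, and
$P_f(c,w)=\Psi_f\bigl(\frac1{1-cw}\bigr)$ as in \S1.

For a nonempty word $w=a_1\cdots a_n$, read subscripts modulo $n$ and set
\[
w_j=a_{j+1}\cdots a_{j+n},\qquad \pi_w=a_1\op\cdots\op a_n,\qquad
Z_w=\sum_{j=1}^na_je_{j-1,j},
\]
where the $e_{j,l}$ are matrix units. Then $Z_w^{\op n}=\pi_wI$, and
$Z_w^{\op m}$ has zero diagonal unless $n$ divides $m$. For $0\le m<n$,
the $(j,j+m)$ entry of $\frac1{1-\theta Z_w}$ is
\[
\frac{\theta^m}{1-\theta^nw_j}\,a_{j+1}\cdots a_{j+m}.
\]
With $\phi=\log(1+f)$, Theorem \ref{matrix} therefore gives
\begin{equation}\label{diag}
P_f(\theta^n,w_j)=\E(\phi_\op(\theta Z_w))_{jj}.
\end{equation}
We call the following evident identities \emph{elementary}:
\begin{align}
P_f(c,a)&=\E(\phi_\op(ca))\in\Sy\quad\text{for a letter $a$},\label{e1}\\
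P_{f(\ga t)}(c,w)&=P_f(\ga^nc,w),\label{e2}\\
P_f(c^d,w^d)&=\frac1d\sum_{\epsilon^d=1}P_f(\epsilon c,w),\label{e3}\\
P_f(c,w)&=P_g(c,w)\quad\text{if $f\equiv g\bmod t^m$ and
$Z_w^{\op m}=0$}.\label{e4}
\end{align}

\subsection{Changing the power series}
\begin{thm}\label{twist}
Let $w$ have length $n$, and let $f,g,h\in tk[[t]]$ satisfy
$1+g(t)=(1+f(t))(1+h(t^n))$. Then
\[
P_g(c,w)=P_f(c,w)*\Psi_h\left(\frac1{1-c\pi_w}\right),
\]
and the last factor is a unit of $\Sy$.
\end{thm}
\begin{proof}
Let $\theta^n=c$. The values of $\log(1+g)$ and $\log(1+f)$ at
$\theta Z_w$ differ by $zI$, where $z$ is the value of $\log(1+h)$ at
$c\pi_w$. Now use Eq.~(\ref{diag}) and Corollary \ref{rules}. The last
factor is $\E(z)$, with inverse $\E(-z)$.
\end{proof}

For $n=2$, either equality of the next result is Eq.~(\ref{two}).

\begin{cor}\label{sigma}
Let $w$ have length $n\ge2$, and let $\theta^n=\la$. Let $N'$ be obtained
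from $N=\frac1{1+\theta Z_w^\T}$ by deleting row and column $0$. Then
\begin{align*}
\Si\left(\frac1{1-\la w}\right)
&=\Psi_{t+\dots+t^{n-1}}\left(\frac1{1-\la w}\right)*
\Si\left(\frac1{1-\la\pi_w}\right)\\
&=\det N'*\Si\left(\frac1{1-\la\pi_w}\right).
\end{align*}
\end{cor}
\begin{proof}
For the first equality take $g=h=t/(1-t)$ in Theorem \ref{twist}. For the
second, let $L$ be the value of $-\log(1-t)$ at $\theta Z_w$. Then
$N=\E(-L^\T)$, so $\E(L)=(N^\T)^{-1}$. Cramer's rule gives
$\E(L)_{00}=\det N'*\E(\tr L)$, and $\tr L$ is the value of $-\log(1-t)$
at $\la\pi_w$.
\end{proof}

\begin{cor}\label{reflect}
The series
$\Si^r\bigl(\frac1{1-\la ab}\bigr)*\frac1{1+r^2\la a\op b}$ is unchanged
when $r$ is replaced by $1-r$.
\end{cor}
\begin{proof}
Take $f=t/(1-rt)$ and $h=-r^2t$, so that $1+g=(1+rt)(1+(1-r)t)$.
\end{proof}

\subsection{The word $aabb$}
If $\phi=\log(1+f)$ is odd, define
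\[
\phi^\flat(t)=\tfrac12\bigl(\phi((1+i)t)+\phi((1-i)t)\bigr),\qquad
f^\flat=e^{\phi^\flat}-1 .
\]
For odd $m$, this multiplies the coefficient of $t^m$ in $\phi$ by
\[
\kappa_m=\tfrac12\bigl((1+i)^m+(1-i)^m\bigr)=\pm2^{(m-1)/2}.
\]
In particular $\phi^\flat$ determines $\phi$, and $\kappa_1=1$.

\begin{thm}\label{zb}
If $\log(1+f)$ is odd, then for letters $a,b$,
\[
P_f(-4c^2,aabb)=P_{f^\flat}(c,ab)*P_{f^\flat}(-c,ab)
\]
and
\begin{multline*}
P_f(-4c^2,abba)+P_f(-4c^2,baab)\\
=P_{f^\flat}(c,ab)*P_{f^\flat}(-c,ba)+P_{f^\flat}(c,ba)*P_{f^\flat}(-c,ab).
\end{multline*}
\end{thm}
\begin{proof}
Let $Y=Z_{ab}$ and $X=Y\otimes I+iI\otimes Y$. Write $v_{jl}$ for the
standard row vectors of $k^2\otimes k^2$, and take the basis
\[
u_0=v_{00},\quad u_1=v_{10}+iv_{01},\quad u_2=v_{11},\quad
u_3=v_{01}+iv_{10}.
\]
Then $u_0X=au_1$, $u_1X=2iau_2$, $u_2X=bu_3$ and $u_3X=2ibu_0$. Since
$(2i)^2=(1+i)^4$, rescaling the $u_j$ turns $X$ into $(1+i)Z_{aabb}$.

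The matrix $Y^{\op2}$ is scalar. For odd $m$ the binomial theorem
therefore gives
\begin{equation}\label{power}
X^{\op m}=\kappa_m\bigl(Y^{\op m}\otimes I+I\otimes(iY)^{\op m}\bigr).
\end{equation}
Let $\theta^2=c$, and put $M=\E(\phi^\flat_\op(\theta Y))$ and
$M'=\E(\phi^\flat_\op(i\theta Y))$. By Eq.~(\ref{power}) and Corollary
\ref{rules}, $\E(\phi_\op(\theta X))=M\otimes M'$. Its diagonal entries
in the basis $u_j$ are
\begin{equation}\label{entries}
\begin{split}
P_f(-4c^2,aabb)&=M_{00}*M'_{00},\\
P_f(-4c^2,abba)&=\tfrac12(M_{00}*M'_{11}+M_{11}*M'_{00}+i\delta),\\
P_f(-4c^2,bbaa)&=M_{11}*M'_{11},\\
P_f(-4c^2,baab)&=\tfrac12(M_{00}*M'_{11}+M_{11}*M'_{00}-i\delta),
\end{split}
\end{equation}
where $\delta=M_{01}*M'_{10}-M_{10}*M'_{01}$. Now apply
Eq.~(\ref{diag}) to $M$ and $M'$.
\end{proof}

The following special case holds for every $\op$, and is
Eq.~(\ref{four}) when $\op=0$.

\begin{cor}\label{half}
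With $\rho=(1+i)/2$,
\[
\Si^{\frac12}\left(\frac1{1+4\la^2aabb}\right)=
\Si^\rho\left(\frac1{1-\la ab}\right)*
\Si^\rho\left(\frac1{1+\la ab}\right).
\]
\end{cor}
\begin{proof}
The map $\Si^{\frac12}$ has $\phi=2\artanh(t/2)$. The corresponding
series for $\Si^\rho$ is
\[
\log\frac{1+(1-\rho)t}{1-\rho t}=\phi^\flat(t)+\artanh(\rho^2t^2).
\]
By Theorem \ref{twist}, the two factors on the right are
$P_{f^\flat}(\pm\la,ab)*\E(\pm z)$, where
$z=\artanh_\op(\rho^2\la a\op b)$. The terms $\E(\pm z)$ cancel.
\end{proof}

\section{Lie algebra structures}
In this section $w$ has length $n\ge2$ and is \emph{primitive}, i.e., not
a power of a shorter word. Its rotations $w_j$ are then distinct.

\subsection{A normal form}
Let $J_w$ be the set of integers $m\ge2$ such that either $n$ divides $m$
or
\begin{equation}\label{comm}
Z_w^{\op m}=QZ_w-Z_wQ\quad\text{for some $Q\in M_n(k)$}.
\end{equation}
Call $w$ \emph{degenerate} if Eq.~(\ref{comm}) holds for some $m\ge2$
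with $Z_w^{\op m}\ne0$. Call $\phi\in t+t^2k[[t]]$ \emph{$w$-reduced} if
it has no term $t^m$ with $m\in J_w$.

\begin{prop}\label{nondeg}
If $\pi_w$ is not nilpotent, then $J_w=\{n,2n,\dots\}$ and $w$ is not
degenerate. Nor is $w$ degenerate if $n=2$, or if $(kA,\op)$ is graded in
positive degrees and the letters are homogeneous.
\end{prop}
\begin{proof}
Assume Eq.~(\ref{comm}). Multiplying by $Z_w^{\op j}$ and taking traces
gives $\tr Z_w^{\op(m+j)}=0$ for all $j\ge0$. Hence $\pi_w$ is nilpotent,
and $Z_w^{\op m}=0$ if $n$ divides $m$. Comparing entries also shows that
$a_{j+1}\op\cdots\op a_{j+m}$ is a linear combination of $a_{j+1}$ and
$a_{j+m}$. In the graded case it must vanish. If $n=2$ and $m$ is odd, we
find that each letter is an eigenvector for multiplication by the
nilpotent element $\pi_w^{\op(m-1)/2}$. So again $Z_w^{\op m}=0$.
\end{proof}

\begin{prop}\label{normal}
For $\phi\in t+t^2k[[t]]$ and a parameter $\theta$, there are a
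$w$-reduced series $\psi$, a matrix $U\in GL_n(k[[\theta]])$ and
$z\in\M_1$ such that
\[
\phi_\op(\theta Z_w)=U\psi_\op(\theta Z_w)U^{-1}+zI .
\]
\end{prop}
\begin{proof}
We remove the terms $t^m$ with $m\in J_w$ in increasing order. If $n$
divides $m$, the term contributes a scalar matrix. Otherwise take $Q$ as
in Eq.~(\ref{comm}), so that $[Q,Z_w^{\op j}]=jZ_w^{\op(j+m-1)}$.
Conjugation by $e^{s\theta^{m-1}Q}$ then replaces $\phi$ by
\[
e^{st^m\,d/dt}\phi=\phi+st^m+O(t^{m+1}),
\]
and we choose $s\in k$ to cancel the term. The scalars and the products
of conjugating matrices converge $\theta$-adically.
\end{proof}

By a \emph{triple} we mean $\tau=(\phi,\theta,w)$, where $w$ is primitive
of length $n\ge2$, $\theta$ is a parameter, and $\phi$ is $w$-reduced.
Put $L_\tau=\phi_\op(\theta Z_w)$; it has trace zero. Call
$(\phi',\theta',w')$ \emph{similar} to $\tau$ if $\phi'=\phi$,
$\theta'^n=\theta^n$, and $w'$ is a rotation of $w$. The matrices of
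similar triples are conjugate by a monomial matrix over $k$.

Suppose that the linear form $\eta$ is nonzero on each letter of $w$.
Then $\eta(Z_w)$ has characteristic polynomial $x^n-\mu^n$, where
$\mu^n=\prod_j\eta(a_j)$. So $\eta(L_\tau)$ has the distinct eigenvalues
\begin{equation}\label{eigen}
x_j=\theta\,(\mu\om^j+\text{terms of positive order}),\qquad j\bmod n,
\end{equation}
where $\om$ is a primitive $n$th root of unity.

\begin{prop}\label{rigid}
The matrices $\xi(L_\tau)$ act irreducibly on $K^n$. If $\tau'$ is a
triple and $U\in GL_n(K)$ satisfies $U\xi(L_\tau)=\xi(L_{\tau'})U$ for
all $\xi$, then $\tau'$ is similar to $\tau$.
\end{prop}
\begin{proof}
Write $Z=Z_w$ and $C=\eta(Z)$, with $\eta$ as above. The matrix
$\xi(Z)C^{-1}$ is diagonal, with entries $\xi(a_j)/\eta(a_j)$, and
conjugation by $C$ shifts these entries cyclically. The rotations of $w$
are distinct, and distinct letters are not proportional. So any two
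diagonal positions are separated by one of the matrices
\begin{equation}\label{sep}
C^l\xi(Z)C^{-l-1}.
\end{equation}
These matrices therefore generate the diagonal algebra. Together with $C$
they generate $M_n(k)$, and hence so do the $\xi(Z)$. As $\xi(Z)$ is the
constant term of $\xi(L_\tau)/\theta$, the $\xi(L_\tau)$ generate
$M_n(K)$.

Now let $\tau'=(\phi',\theta',w')$ and $Z'=Z_{w'}$, and take $\eta$
nonzero on the letters of both words. By Eq.~(\ref{eigen}),
$\theta'=\ga\theta$ with $\ga\in k^\times$. Scale $U$ so that it has
entries in $k\{\la\}$ and constant term $U_0\ne0$. Then
$U_0Z=\ga Z'U_0$. The kernel of $U_0$ is invariant under the $\xi(Z)$, so
$U_0$ is invertible. It conjugates the matrices (\ref{sep}) to their
analogues for $Z'$, so it normalizes the diagonal algebra and is
monomial. Its permutation commutes with the cyclic shift, and is
therefore a rotation. Thus $w'$ is a rotation of $w$. Taking $n$th powers
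in $U_0CU_0^{-1}=\ga\eta(Z')$ gives $\ga^n=1$.

Replacing $\tau'$ by a similar triple, we may assume $w'=w$ and
$\theta'=\theta$. Then $U_0$ is scalar. After dividing $U$ by
$\frac1n\tr U$, the matrix $U-I$ has trace zero and constant term zero.
Suppose that $\phi'-\phi=\beta t^m+\cdots$ with $\beta\ne0$. Then
$m\notin J_w$, and in particular $Z^{\op m}\ne0$. The right-hand side of
\[
UL_\tau-L_\tau U=(L_{\tau'}-L_\tau)U
\]
has lowest term $\beta\theta^mZ^{\op m}$. So $U=I+\la^eQ+\cdots$ with $Q$
nonzero and of trace zero. Since $Q$ is not scalar, $[Q,Z]\ne0$, and the
left-hand side has lowest term $\la^e\theta[Q,Z]$. Hence $m\in J_w$, a
contradiction.
\end{proof}

\subsection{The group of a triple}
Let $R(w)$ be the reverse of $w$. The permutation $j\mapsto-j$ conjugates
$Z_w^\T$ to $Z_{R(w)}$. Hence $J_{R(w)}=J_w$, and the same permutation
conjugates $-L_\tau^\T$ to $L_{\tau^\vee}$, where
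\[
\tau^\vee=(-\phi(-t),-\theta,R(w)).
\]
We call $\tau$ \emph{self-dual} if it is similar to $\tau^\vee$. This
means that $\phi$ is odd, $n$ is even, and there is an $s$ with
$a_j=a_{s+1-j}$ for all $j$. Every triple with $n=2$ is self-dual.

If $\tau$ is not self-dual, set $G_\tau=SL_n$. If it is, set
\[
\Omega=\sum_{j\bmod n}(-1)^je_{j,s-j},\qquad
G_\tau=\{g\in SL_n: g\Omega g^\T=\Omega\}.
\]
Since $\Omega^\T=(-1)^s\Omega$, this is $Sp_n$ for odd $s$ and $SO_n$ for
even $s$. The condition on the letters gives
$Z_w\Omega=-\Omega Z_w^\T$, and so $L_\tau\Omega=-\Omega L_\tau^\T$. In
all cases, then, the $\xi(L_\tau)$ lie in the Lie algebra $\g_\tau$ of
$G_\tau(K)$, and their exponentials lie in $G_\tau(K)$.

We need the following theorem of Kostant \cite[Theorem 1.2]{K}. Over an
algebraically closed field of characteristic zero, let
$\g\subset\mathfrak{gl}_n$ be an irreducible semisimple Lie algebra that
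contains $\diag(1,0,\dots,0,-1)$ in some basis. Then $\g$ is
$\mathfrak{sl}_n$, or the orthogonal or symplectic Lie algebra of a
nondegenerate form.

\begin{thm}\label{classical}
The matrices $\xi(L_\tau)$ generate $\g_\tau$ as a Lie algebra over $K$.
\end{thm}
\begin{proof}
Let $\g$ be the Lie algebra they generate. It is irreducible and consists
of matrices of trace zero, so it is semisimple. We follow Gabber's
argument \cite[Theorem 1.0]{K}. In an eigenbasis of $X=\eta(L_\tau)$,
indexed as in Eq.~(\ref{eigen}), let $H=\diag(h_j)$, where $h_0=1$,
$h_{\lfloor n/2\rfloor}=-1$, and the other $h_j$ are zero.

Suppose $x_j-x_l=x_p-x_q$. Then $\om^j-\om^l=\om^p-\om^q$. Two chords of
a circle that are equal as nonzero vectors either coincide or are
opposite. So there are three possibilities: $j=l$ and $p=q$; or
$(p,q)=(j,l)$; or $n$ is even and $(p,q)=(l+\frac n2,j+\frac n2)$. In
each case $h_j-h_l=h_p-h_q$. Thus $\ad H$ is a polynomial in $\ad X$, and
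restricts to a derivation of $\g$. This derivation is $\ad H'$ for some
$H'\in\g$. By Schur's lemma $H-H'$ is scalar, and its trace is zero, so
$H\in\g$. Hence Kostant's theorem applies.

If $\g$ preserves a nondegenerate form, then $L_\tau$ is conjugate to
$-L_\tau^\T$, and $\tau$ is self-dual by Proposition \ref{rigid}. So
$\g=\mathfrak{sl}_n$ when $\tau$ is not self-dual. When it is, $\g$
preserves the form defining $G_\tau$. By irreducibility this is the only
invariant form up to scalars, and so $\g=\g_\tau$.
\end{proof}

The Lie algebra $\g_\tau$ is simple unless $G_\tau=SO_4$, in which case
we call $\tau$ \emph{exceptional}. If $s$ is even, some rotation of $w$
is a palindrome. So the exceptional triples are those similar to
$(\phi,(1+i)\theta,aabb)$ with $\phi$ odd and $a<b$. The proof of Theorem
\ref{zb} shows that for such $\tau$, the matrix $\E(L_\tau)$ is conjugate
over $k$ to $\E(L_{\tau_+})\otimes\E(L_{\tau_-})$, where
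\begin{equation}\label{factors}
\tau_+=(\phi^\flat,\theta,ab),\qquad \tau_-=(\phi^\flat,i\theta,ab).
\end{equation}
Note that $\phi^\flat$ is $ab$-reduced. Indeed, if $m\in J_{ab}$ is odd,
then $Z_{ab}^{\op m}=0$ by Proposition \ref{nondeg}, and so
$m\in J_{aabb}$ by Eq.~(\ref{power}).

\section{Algebraic relations}
Call two triples $\tau,\tau'$ \emph{equivalent} if $\tau'$ is similar to
$\tau$ or to $\tau^\vee$.

\begin{thm}\label{generic}
Let $\op$ be arbitrary, and let $\tau_1,\dots,\tau_r$ be pairwise
inequivalent triples, none of them exceptional. Then evaluation at
$(\E(L_{\tau_1}),\dots,\E(L_{\tau_r}))$ is an injection
\[
\Sy\otimes_kk[G_{\tau_1}\times\dots\times G_{\tau_r}]\to\kA\{\la\}.
\]
That is, the relations over $\Sy$ among the entries of these matrices are
generated by the equations of the groups $G_{\tau_j}$.
\end{thm}
\begin{proof}
Let $\mathfrak F$ be the free Lie algebra over $K$ on the set of linear
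forms on $kA$. By Theorem \ref{classical}, $\xi\mapsto\xi(L_{\tau_j})$
defines a surjection of $\mathfrak F$ onto the simple Lie algebra
$\g_{\tau_j}$. We claim that the kernels are distinct. Granting this,
Goursat's lemma shows that $\mathfrak F$ maps onto $\prod_j\g_{\tau_j}$.
For $L=\bigoplus_jL_{\tau_j}$, Theorem \ref{galois}(ii) then shows that
$G(L)$ is the whole of the connected group $\prod_jG_{\tau_j}(K)$. The
result follows from Theorem \ref{galois}(iii).

Suppose two of the triples, $\tau$ and $\tau'$, give the same kernel.
Then some isomorphism $\g_\tau\to\g_{\tau'}$ sends each $\xi(L_\tau)$ to
$\xi(L_{\tau'})$. Use it to make the standard module of $\g_{\tau'}$ into
a $\g_\tau$-module $V$. Our Lie algebras are of types $A_l$ ($l\ge1$),
$C_l$ ($l\ge2$) and $D_l$ ($l\ge3$). Their isomorphisms are known, and
after possibly exchanging $\tau$ and $\tau'$ there are three cases.

In the first case, $V$ is the standard module or its dual. Then $\tau$
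and $\tau'$ are equivalent by Proposition \ref{rigid}, contrary to
hypothesis.

For the other cases, take $\eta$ nonzero on the letters of both words,
and let $x_j$ be the eigenvalues (\ref{eigen}) of $\eta(L_\tau)$. By
Eq.~(\ref{eigen}) for $\tau'$, the eigenvalues of $\eta(L_\tau)$ on $V$
are nonzero, and their leading terms differ by roots of unity.

In the second case, $\g_\tau=\mathfrak{sl}_4$ and $V=\bigwedge^2K^4$. The
eigenvalues on $V$ include $x_0+x_1$ and $x_0+x_2$. The first has the
order of $\theta$ and the second does not, which is impossible.

In the third case, $\g_\tau=\mathfrak{so}_8$ and $V$ is a half-spin
module. Here $x_{j+4}=-x_j$, and the eigenvalues on $V$ are
$\frac12(\pm x_0\pm x_1\pm x_2\pm x_3)$, with the number of minus signs
of a fixed parity. Shifting the indices by one if necessary, we may take
this parity to be even. The leading terms of $x_0+x_1+x_2+x_3$ and
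$x_0-x_1+x_2-x_3$ have ratio $(1+\om)/(1-\om)$. This is not a root of
unity, since for $\om=e^{\pi i/4}$ its absolute value is $1+\sqrt2$. The
claim follows.
\end{proof}

This theorem settles, for every $\op$, which relations hold among the
$P_f(c,w)$ with $f\in\PP$. Indeed, Eqs.~(\ref{e1})--(\ref{e3}) reduce us
to $f'(0)=1$ and to primitive $w$ of length at least two. Proposition
\ref{normal}, Corollary \ref{rules} and the factorization
(\ref{factors}) then write finitely many such series as explicit elements
of a ring $\Sy\otimes k[\prod_jG_{\tau_j}]$. A relation holds among the
series exactly when it holds in that ring. To obtain a list of relations
we need one more fact.

\begin{prop}\label{diagonal}
For $n\ge3$, the $2n$ functions $g_{jj}$ and $(g^{-1})_{jj}$ on $SL_n$
are algebraically independent. If $\tau$ is self-dual, the $n$ functions
$g_{jj}$ on $G_\tau$ are algebraically independent.
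\end{prop}
\begin{proof}
It suffices to find a point at which the differentials are independent.
On $SL_n$, a linear relation among them amounts to an equation
$gDg+\ga g=D'$, with $D,D'$ diagonal and $\ga$ scalar. Take for $g$ a
multiple of the cyclic shift. Since $n\ge3$, the three terms occupy
disjoint sets of positions, so $D=D'=0$.

The second statement is clear for $n=2$, so let $n\ge4$. Put
$X^\dagger=\Omega X^\T\Omega^{-1}$, so that
$\g_\tau=\{X:X^\dagger=-X\}$. A linear relation at $g\in G_\tau(K)$ is a
diagonal matrix $D$ with $\tr(XgD)=0$ for all $X\in\g_\tau$. Then
$(gD)^\dagger=gD$, so $gDg=D^\dagger$ is diagonal.

Call $j\ne l$ \emph{joined} unless $s$ is even and $j+l\equiv s$. Every
index lies in a triangle of joined pairs, because for even $s$ the
reflection $j\mapsto s-j$ has at least three orbits. The elements of
$\g_\tau$ are the $Y\Omega^{-1}$ with $Y^\T=(-1)^{s+1}Y$. So there is
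$X\in\g_\tau$, with entries in $k$, such that $X_{jl}\ne0$ for all joined
pairs. Take $g=e^{\la X}$. If $D\ne0$, scale it to have entries in
$k\{\la\}$ and constant term $\diag(d_j)\ne0$. For $j\ne l$, the
coefficient of $\la$ in $(gDg)_{jl}$ is $X_{jl}(d_j+d_l)$. Thus
$d_j+d_l=0$ for all joined pairs. The triangles force every $d_j$ to
vanish, a contradiction.
\end{proof}

Call $P_f(c,w)$ \emph{reduced} if $w$ is primitive of length at least two
and $\log(1+f)$ is $w$-reduced. Call a reduced series \emph{basic} unless
$\log(1+f)$ is odd and $w$ is one of $aabb$, $bbaa$, $baab$ with $a<b$.
We regard these series as indexed by $(f,c,w)$.

\begin{thm}\label{main}
For every $\op$, the basic series are algebraically independent over
$\Sy$.

Suppose that no word is degenerate; this holds if no $\op$-product of
letters is zero, or if $\op$ is positively graded with homogeneous
letters. Then the series $P_f(c,w)$ with $f\in\PP$ generate the
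polynomial algebra over $\Sy$ on the basic series. The ideal of relations
among them is generated by the elementary identities and the identities
of Theorems \ref{twist} and \ref{zb}.
\end{thm}
\begin{proof}
Take finitely many basic series. Sort them by the equivalence class of
the triple $(\log(1+f),\theta,w)$, where $\theta^n=c$. Replace each
exceptional class by the two classes (\ref{factors}). These two are
distinct, and either one determines the exceptional class, since it
determines $\phi$, $\theta^4$ and $\{a,b\}$. So distinct exceptional
classes give disjoint pairs. Choose one representative from each class
obtained, using the triples (\ref{factors}) for these pairs. By Theorem
\ref{generic}, it suffices to prove that the corresponding functions on
$\prod G_\tau$ are algebraically independent.

By Eq.~(\ref{diag}), the series in the class of a nonexceptional $\tau$
correspond to distinct functions $g_{jj}$ on $G_\tau$ or, when $\tau$ is
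not self-dual, to distinct functions among $g_{jj}$ and $(g^{-1})_{jj}$.
These are independent by Proposition \ref{diagonal}. An exceptional class
contains just one basic series, the one with $w=abba$. By
Eq.~(\ref{entries}) it corresponds to the function
\[
\tfrac12\bigl(g_{00}g'_{11}+g_{11}g'_{00}
+i(g_{01}g'_{10}-g_{10}g'_{01})\bigr)
\]
on $G_{\tau_+}\times G_{\tau_-}=SL_2\times SL_2$. Conjugating $g$ by
diagonal matrices fixes the diagonal entries of $g$ and $g'$, but for
generic $(g,g')$ it gives this function infinitely many values. So the
function is transcendental over those four entries. This proves the first
statement.

The two sufficient conditions come from Proposition \ref{nondeg}. Suppose
now that no word is degenerate. By Eqs.~(\ref{e1})--(\ref{e3}) we may
restrict to $f'(0)=1$ and to primitive $w$ of length $n\ge2$. Each
$m\in J_w$ is a multiple of $n$ or has $Z_w^{\op m}=0$. So Theorem
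\ref{twist} and Eq.~(\ref{e4}) write $P_f(c,w)$ as a unit of $\Sy$ times
a reduced series. If that series is not basic, Theorem \ref{zb} writes it
as a polynomial in basic series. Thus, modulo the listed identities,
every relation is a relation among basic series, and is zero by the first
statement.
\end{proof}

If all parameters equal $\la$, as in \cite[Theorem 5.2]{HI}, the second
family disappears.

\begin{cor}\label{fixed}
For every $\op$, the reduced series $\Psi_f\bigl(\frac1{1-\la w}\bigr)$
are algebraically independent over $\Sy$. In particular, let $w$ be
primitive of length $n\ge2$ with $\pi_w$ not nilpotent, and let
$f,g\in t+t^2k[[t]]$. Then $P_f(\la,w)$ and $P_g(\la,w)$ are
algebraically dependent over $\Sy$ if and only if
$(1+g)/(1+f)\in k[[t^n]]$.
\end{cor}
\begin{proof}
By Theorem \ref{zb}, the four series of an exceptional class have the
form
\[
x*x',\qquad y*y',\qquad v,\qquad x*y'+y*x'-v
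\]
with $x,y,x',y',v$ basic. These four polynomials are algebraically
independent. The parameters of $x,y,x',y'$ are multiples of $\la^{1/2}$,
so these basic series occur nowhere else in the family. Now apply Theorem
\ref{main}. The last statement follows by Proposition \ref{nondeg} and
Theorem \ref{twist}.
\end{proof}

\begin{remark}
Degenerate words exist, and give identities of another kind. In the
algebra $kA=k\times k$, take $x=(1,-1)$, $y=(1,0)$ and $z=(0,1)$. Then
$Z_{xyz}^{\op2}=[e_{0,1},Z_{xyz}]$. So $\Si^r$ acts on
$\frac1{1-\theta Z_{xyz}}$ as conjugation by $I+r\theta e_{0,1}$, and
fixes $\frac1{1-\la zxy}$. Such identities are accounted for by
Proposition \ref{normal} and Theorem \ref{generic}.
\end{remark}

\begin{remark}
When $f'(0)=0$ there are further factorizations. Let $u$ and $v$ have
lengths $2$ and $3$, and let $w$ be the letterwise $\op$-product of $u^3$
and $v^2$. Then $Z_w$ is the Kronecker product of $Z_u$ and $Z_v$, formed
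with $\op$. Hence $Z_w^{\op2}$ has the form $I\otimes Y$, and
$Z_w^{\op3}$ has the form $Y'\otimes I$. For $\log(1+f)=t^2+t^3$,
Corollary \ref{rules} splits $P_f(c,w)$ into factors of periods $2$ and
$3$. For $f\notin\PP$ the relations are still described by Theorem
\ref{galois}(i), but we do not give a list of them.
\end{remark}

\section{Applications}
The products used in \cite[\S6]{HI} for multiple zeta values, $t$-values,
harmonic sums and polylogarithms at roots of unity are graded. For the
product $z_p\op z_l=z_{p+l}+(1-q)z_{p+l-1}$ of multiple $q$-zeta values,
no product of letters vanishes, as one sees from the term of highest
index. So all of Theorem \ref{main} applies in each case. We illustrate
it for $B=A=\{z_1,z_2,\dots\}$ with $z_p\op z_q=z_{p+q}$ and
$k=\mathbb C$.

\subsection{Interpolated multiple zeta values}
Let $\zt^r=\zt\circ\Si^r$ be Yamamoto's interpolation \cite{Y1}. For
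$p_1\ge2$ put
\[
F^r_{p_1,\dots,p_n}(\la)=\sum_{m\ge0}
\zt^r\bigl((z_{p_1}\cdots z_{p_n})^m\bigr)\la^m .
\]
Applying $\zt$ to Corollaries \ref{reflect} and \ref{half} gives, for
$p\ge2$ and $q\ge1$,
\begin{gather*}
F^r_{p,q}(\la)\,F^0_{p+q}(-r^2\la)=
F^{1-r}_{p,q}(\la)\,F^0_{p+q}(-(1-r)^2\la),\\
F^{1/2}_{p,p,q,q}(-4\la^2)=
F^{(1+i)/2}_{p,q}(\la)\,F^{(1+i)/2}_{p,q}(-\la).
\end{gather*}
In the quasi-shuffle algebra, the first of these has no analogue for
longer primitive words.

\begin{cor}
Let $w$ run over the primitive words of length at least two, and $r$ over
$\mathbb C$, keeping only one of $r$ and $1-r$ when $w$ has length two.
Then the series $\Si^r\bigl(\frac1{1-\la w}\bigr)$ are algebraically
independent over $\Sy$.
\end{cor}
\begin{proof}
For $f=t/(1-rt)$ we have
\[
\log(1+f)=t+\bigl(r-\tfrac12\bigr)t^2+
\bigl(\tfrac13-r(1-r)\bigr)t^3+\cdots .
\]
By Theorem \ref{twist}, deleting the terms with exponent divisible by $n$
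multiplies the series by a unit of $\Sy$ and makes it reduced. The
remaining terms determine $r$ if $n\ge3$, and $\{r,1-r\}$ if $n=2$. Now
apply Corollary \ref{fixed}.
\end{proof}

\subsection{Multiple harmonic sums}
The homomorphism $\zt$ is not injective, so the functions $F^r$ satisfy
further identities, such as those coming from duality. Our theorems do
not classify these. The situation is different for the finite sums
\[
\zt_{\le N}(z_{p_1}\cdots z_{p_n})=
\sum_{N\ge m_1>\dots>m_n\ge1}\frac1{m_1^{p_1}\cdots m_n^{p_n}} .
\]
We have $\sum_N\zt_{\le N}(w)x^N=\operatorname{Li}_w(x)/(1-x)$, and the
one-variable multiple polylogarithms $\operatorname{Li}_w$ are linearly
independent \cite{MPH}. So the homomorphisms $\zt_{\le N}$ have no common
kernel. Theorem \ref{main} therefore lists every polynomial identity over
$\Sy$ among the generating functions $\zt_{\le N}(P_f(c,w))$, $f\in\PP$,
that holds for all $N$.

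\end{document}
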